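\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\osg}{\overline{\sigma}}
\newcommand{\usg}{\underline{\sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[A short existence proof for BGP solutions]{A short existence proof for balanced growth paths in a Boltzmann mean field game model for knowledge growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Burger, Lorz and Wolfram: the Lucas--Moll model for knowledge growth has balanced growth path solutions with a prescribed Pareto tail. We regard the time spent on learning as a function of an agent's rank in the population. The Boltzmann equation and the differentiated Hamilton-Jacobi-Bellman equation then become linear, and can be solved by quadrature. One two-sided estimate excludes the degenerate solution, and one application of Schauder's theorem completes the proof.
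\end{abstract}

\maketitle

\section{Introduction}

\noindent Over long periods, output in developed economies grows at a roughly constant rate. Endogenous growth theory tries to explain this by the choices of individuals, for example the choice of how much effort to put into learning from others. Sustained growth is represented in such models by a balanced growth path (BGP), a solution along which the distribution of knowledge keeps its shape while its scale increases exponentially.\\

\noindent We consider the model of Lucas and Moll \cite{LM}. An agent with knowledge $z>0$ who spends the fraction $s\in[0,1]$ of the time on learning produces at rate $(1-s)z$ and meets other agents at rate $\al(s)$. On meeting someone who knows more, the agent adopts that level of knowledge. Earnings are discounted at rate $r>0$. The agent density $f$ and the value function $V$ solve the Boltzmann mean field game
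\begin{subequations}\label{e:bmfg}
\begin{align}
\partial_t f(z,t)&=f(z,t)\int_0^z\al(s^*(y,t))f(y,t)\,dy-\al(s^*(z,t))f(z,t)\int_z^\infty f(y,t)\,dy,\\
rV(z,t)-\partial_tV(z,t)&=\max_{s\in[0,1]}\Big\{(1-s)z+\al(s)\int_z^\infty[V(y,t)-V(z,t)]f(y,t)\,dy\Big\},\label{e:hjbt}
\end{align}
\end{subequations}
where $s^*$ is the maximiser in the Hamilton-Jacobi-Bellman (HJB) equation \eqref{e:hjbt}.\\

\noindent Lucas and Moll computed BGP solutions numerically. Burger, Lorz and Wolfram constructed the BGP distribution for a given learning strategy in \cite{BLW1}, and proved existence for the coupled system in \cite[Theorem 3.12]{BLW2}. They solve the HJB equation by regularization, the Leray-Schauder theorem and a passage to the limit, and the Boltzmann equation by a contraction argument at a singular point followed by continuation. They then prove uniqueness for both equations, bound from below the knowledge level at which agents begin to produce, and apply a second fixed point theorem. We know of no other proof of this result. The model with diffusion, proposed in \cite{ABLLM}, was treated by Papanicolaou, Ryzhik and Velcheva \cite{PRV} and by Porretta and Rossi \cite{PR}. Other learning kernels and utilities are studied in \cite{BKW}.\\

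\noindent The purpose of this paper is to prove the theorem of \cite{BLW2} more simply. Our only unknown is the learning time $\sg(p)$ of the agent of rank $p\in(0,1)$. Given $\sg$, the growth rate, the knowledge at rank $p$, the marginal value of knowledge and the benefit of learning are four explicit integrals. The Pareto tail is built into these formulas, and their continuous dependence on $\sg$ is a matter of dominated convergence. No regularization, uniqueness theorem or Lipschitz property of the maximiser is needed.

Several ingredients are borrowed. The linear equation for the derivative of the value function appears in \cite{BLW1,BLW2}. Porretta and Rossi \cite{PR} also solve for this derivative first and recover the value function afterwards. Berestycki, Novikov, Roquejoffre and Ryzhik \cite{BNRR} observe that a prescribed strategy depending only on rank makes the Boltzmann equation local, and taking the height of a monotone front as the independent variable is a classical device for traveling waves. What we add is the use of the rank profile of the optimal strategy as the fixed point variable, together with the estimate \eqref{e:key} below.\\

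\noindent This paper has three further sections. Section \ref{s:bgp} introduces the BGP system and the assumptions. Section \ref{s:existence} contains the proof, ending with the main result, Theorem \ref{t:main}. Section \ref{s:conclusion} concludes.

\section{Balanced Growth Paths}\label{s:bgp}

\noindent A BGP solution with growth rate $\ga>0$ is a solution of \eqref{e:bmfg} of the form
\[
f(z,t)=e^{-\ga t}\Phi'(x),\qquad V(z,t)=e^{\ga t}v(x),\qquad s^*(z,t)=S(x),\qquad x=ze^{-\ga t},
\]
where $\Phi$ is a distribution function on $[0,\infty)$. Its total production at time $t$ is $Y_0e^{\ga t}$, with $Y_0=\int_0^\infty(1-S(x))x\Phi'(x)\,dx$. We ask for a Pareto tail:
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:pareto} $\displaystyle\lim_{x\to\infty}x^{1/\theta}(1-\Phi(x))=k$, where $k>0$ and $0<\theta<1$.
\end{enumerate}
The system to be solved, as formulated in \cite{BLW2}, is
\begin{subequations}\label{e:bgp}
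\begin{align}
&\ga x\Phi'(x)=[1-\Phi(x)]\int_0^x\al(S(y))\Phi'(y)\,dy,\label{e:Phi}\\
&(r-\ga)v(x)+\ga xv'(x)=\max_{s\in[0,1]}\Big\{(1-s)x+\al(s)\int_x^\infty[v(y)-v(x)]\Phi'(y)\,dy\Big\},\label{e:v}\\
&S(x)=\arg\max_{s\in[0,1]}\Big\{(1-s)x+\al(s)\int_x^\infty[v(y)-v(x)]\Phi'(y)\,dy\Big\},\label{e:S}\\
&\ga=\theta\int_0^\infty\al(S(y))\Phi'(y)\,dy.\label{e:ga}
\end{align}
\end{subequations}

\subsection{Preliminaries}

Our assumption on the learning function is that of \cite{BLW2}, with less smoothness:
\begin{enumerate}[label=(A\arabic*), start=2]
\item\label{a:alpha} $\al\in C([0,1])\cap C^1((0,1])$ is increasing and strictly concave, with $\al(0)=0$ and $\al'(0+)=\infty$.
\end{enumerate}
For $b\ge0$, the function $s\mapsto1-s+\al(s)b$ has a unique maximiser $m(b)$ in $[0,1]$, namely
\[
m(0)=0,\qquad m(b)=(\al')^{-1}\big(\max\{1/b,\al'(1)\}\big)\quad\text{for }b>0.
\]
Hence $m$ is continuous and non-decreasing, $m(b)>0$ for $b>0$, and $m(b)\to1$ as $b\to\infty$. Moreover $m(b)=1$ if $b\al'(1)\ge1$.

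We use two classical theorems. By Helly's theorem, a uniformly bounded sequence of non-increasing functions on an interval has a pointwise convergent subsequence. By Schauder's theorem, a continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point.

\subsection{Properties of Solutions}

System \eqref{e:bgp} has the degenerate solution $\ga=0$, $S=0$, $v=x/r$, with all agents at $x=0$. We call a solution \emph{non-trivial} if $\ga>0$ and $\Phi$ has a Pareto tail with $k>0$.

\begin{rem}\label{r:scaling}
If $(\Phi,v,S,\ga)$ solves \eqref{e:bgp} and $\lambda>0$, then so does
\[
\big(\Phi(\cdot/\lambda),\ \lambda v(\cdot/\lambda),\ S(\cdot/\lambda),\ \ga\big).
\]
This is the translation invariance of traveling waves, see \cite{PRV}. It multiplies $k$ by $\lambda^{1/\theta}$ and leaves $\ga$ unchanged, so it suffices to construct a solution with $k=1$.
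\end{rem}

\begin{rem}
The condition $\theta<1$ is used in the proof in \cite{BLW2}, although it is not repeated in the statement of the theorem there. It is necessary. Consider a non-trivial solution with $r>\theta\al(1)$, so that $\ga<r$ by \eqref{e:ga}. Taking $s=0$ in \eqref{e:v} shows that $x^{r/\ga-1}(v(x)-x/r)$ is non-decreasing, so $v(x)-x/r$ is bounded below on $[1,\infty)$. If $\theta\ge1$, then $\Phi$ has infinite mean and the integral in \eqref{e:v} diverges.
\end{rem}

\section{Existence of BGP solutions}\label{s:existence}

\noindent Throughout this section $0<\theta<1$ and \ref{a:alpha} holds. A \emph{strategy} is a non-increasing function $\sg:(0,1)\to(0,1]$ of the rank $p=\Phi(x)$. We first solve the two equations for a given strategy and then look for a strategy that is optimal.

\subsection{The BGP-Boltzmann equation for a given strategy}

For a strategy $\sg$ put
\begin{equation}\label{e:A}
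A(p):=\int_0^p\al(\sg(q))\,dq,\qquad \ga:=\theta A(1).
\end{equation}
The function $A$ is increasing and concave, and therefore
\begin{equation}\label{e:concave}
0<pA(1)\le A(p)\le\min\{A(1),\al(1)p\}\qquad\text{for }0<p<1.
\end{equation}
In terms of the quantile function $X=\Phi^{-1}$, equation \eqref{e:Phi} is the linear equation $(1-p)AX'=\ga X$. We take the solution
\begin{equation}\label{e:X}
X(p):=(1-p)^{-\theta}\exp\Big(-\theta\int_p^1\frac{A(1)-A(q)}{(1-q)A(q)}\,dq\Big).
\end{equation}

\begin{lem}\label{l:X}
The function $X$ is an increasing $C^1$-diffeomorphism of $(0,1)$ onto $(0,\infty)$ with
\begin{equation}\label{e:Xbounds}
p^\theta\le(1-p)^\theta X(p)\le1,\qquad
\theta\le\frac{(1-p)X'(p)}{X(p)}=\frac{\ga}{A(p)}\le\frac{\theta}{p}.
\end{equation}
The functions $\Phi:=X^{-1}$ and $S:=\sg\circ\Phi$ satisfy \eqref{e:Phi}, \eqref{e:ga} and \ref{a:pareto} with $k=1$. The density $\Phi'$ is bounded and tends to $0$ as $x\to0$.
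\end{lem}
\begin{proof}
By \eqref{e:concave} the integrand in \eqref{e:X} lies in $[0,1/q]$, which gives the first part of \eqref{e:Xbounds} and $X(1-)=\infty$. The second part follows by differentiating $\log X$ and using \eqref{e:concave}. Since $X'/X\ge\ga/(\al(1)p)$ is not integrable at $0$, we have $X(0+)=0$.

The substitution $q=\Phi(y)$ gives $\int_0^x\al(S)\Phi'\,dy=A(\Phi(x))$. Hence \eqref{e:ga} is the definition of $\ga$, and \eqref{e:Phi} is the identity in \eqref{e:Xbounds}. The first part of \eqref{e:Xbounds} reads $\Phi\le x^{1/\theta}(1-\Phi)\le1$. This yields \ref{a:pareto}, and also $\ga x\Phi'\le\al(1)\Phi\le\al(1)\min\{1,x^{1/\theta}\}$, which implies the last assertion.
\end{proof}

\subsection{The BGP-HJB equation}

Next we define
\begin{align}
W(p)&:=\frac1{A(p)}\int_0^p\frac{1-\sg(q)}{1-q}\Big(\frac{X(q)}{X(p)}\Big)^{r/\ga}dq,\label{e:W}\\
b(p)&:=\frac1{X(p)}\int_p^1(1-q)W(q)X'(q)\,dq.\label{e:b}
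\end{align}
For an optimal strategy, $W$ will turn out to be $v'$, and $b$ will be the integral in \eqref{e:v} divided by $x$, both evaluated at $x=X(p)$. The following lemma contains the main estimate. Its constants do not depend on $\sg$.

\begin{lem}\label{l:b}
For every strategy, $0\le W\le(1-\sg)/r$ and
\begin{equation}\label{e:Wode}
(1-p)(AW)'+rW=1-\sg\qquad\text{a.e. in }(0,1).
\end{equation}
The function $b$ is continuous and non-increasing, and
\begin{equation}\label{e:key}
c\int_p^1(1-\sg(q))\,dq\le b(p)\le C\,\frac{1-p}{p^{1+\theta}},
\qquad c:=\frac{\theta}{r+\al(1)},\quad C:=\frac{\theta}{r(1-\theta)}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{e:Xbounds}, the function $E:=X^{r/\ga}$ satisfies $(1-p)AE'=rE$. Thus \eqref{e:W} can be written as
\[
r\,A(p)W(p)E(p)=\int_0^p(1-\sg)AE'\,dq.
\]
So $AW$ is locally Lipschitz, and differentiation gives \eqref{e:Wode}. Since $(1-\sg)A$ is non-negative and non-decreasing, the integral lies between $0$ and $(1-\sg(p))A(p)E(p)$. This gives the bounds on $W$.

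From $W\le1/r$ and \eqref{e:Xbounds} we obtain
\begin{equation}\label{e:dom}
0\le(1-q)W(q)X'(q)\le\frac{\theta}{rq}(1-q)^{-\theta}.
\end{equation}
As $\theta<1$, the integral in \eqref{e:b} converges, and $b$ is continuous and non-increasing. Integrating \eqref{e:dom} over $(p,1)$, where $1/q\le1/p$, and dividing by $X(p)\ge p^\theta(1-p)^{-\theta}$ gives the upper bound in \eqref{e:key}.

For $q\ge p$ we have $(1-q)X'(q)\ge\theta X(q)\ge\theta X(p)$, so $b(p)\ge\theta\int_p^1W\,dq$. Now write \eqref{e:Wode} as $((1-p)AW)'+(r+A)W=1-\sg$ and integrate. Since $AW$ is bounded,
\[
\int_p^1(r+A)W\,dq=\int_p^1(1-\sg)\,dq+(1-p)A(p)W(p)\ge\int_p^1(1-\sg)\,dq.
\]
With $A\le\al(1)$, this proves the lower bound.
\end{proof}

\begin{lem}\label{l:v}
Let $\sg$ be a strategy with $\sg=m(b)$ on $(0,1)$ and $\ga<r$, and let $\Phi,S$ be as in Lemma \ref{l:X}. Then $S(0+)=1$, and there is a function $v\in C^1([0,\infty))$ satisfying \eqref{e:v}, \eqref{e:S} and
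\begin{equation}\label{e:vbounds}
v'(0)=0,\qquad 0\le v'\le\frac1r,\qquad v(x)\ge\frac xr.
\end{equation}
If $\al'(1)>0$, then $S=1$ near $x=0$.
\end{lem}
\begin{proof}
Since $\sg=m(b)$ is continuous, $A$ and $W$ are $C^1$ and \eqref{e:Wode} holds everywhere. For $x>0$ put
\[
w(x):=W(\Phi(x)),\qquad B(x):=x\,b(\Phi(x))=\int_x^\infty w(1-\Phi)\,dy.
\]
Under $x=X(p)$ we have $\ga x\,\frac{d}{dx}=(1-p)A\,\frac{d}{dp}$. As $A'=\al(\sg)$ and $B'=-w(1-\Phi)$, equation \eqref{e:Wode} becomes
\begin{equation}\label{e:w}
rw+\ga xw'=1-S+\al(S)B'.
\end{equation}
By hypothesis, $S(x)=m(B(x)/x)$ is the unique maximiser in
\[
H(x):=\max_{s\in[0,1]}\{(1-s)x+\al(s)B(x)\}.
\]
Therefore $H(y)-H(x)$ lies between the values of $(1-s)(y-x)+\al(s)(B(y)-B(x))$ at $s=S(x)$ and at $s=S(y)$. Since $S$ is continuous, it follows that $H'=1-S+\al(S)B'$. By \eqref{e:w}, this means $H'=rw+\ga xw'$. Hence
\[
v:=\frac{H-\ga xw}{r-\ga}
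\]
satisfies $v'=w$, and so $(r-\ga)v+\ga xv'=H$. By Tonelli's theorem,
\[
\int_x^\infty[v(y)-v(x)]\Phi'(y)\,dy=\int_x^\infty w(1-\Phi)\,dy=B(x).
\]
This proves \eqref{e:v} and \eqref{e:S} for $x>0$. From $0\le w\le1/r$ and $H(x)\ge x$ we get $v(x)\ge x/r$.

Finally, $b>0$ because $m(b)=\sg>0$, so $0<B(0+)<\infty$ and $B(x)/x\to\infty$ as $x\to0$. Thus $S(0+)=1$, and $S=1$ near $0$ if $\al'(1)>0$. The bound $0\le w\le(1-S)/r$ gives $w(0+)=0$. So $v$ extends to a $C^1$ function on $[0,\infty)$ with $v'(0)=0$, and both equations hold at $x=0$ with $S(0):=1$.
\end{proof}

\subsection{Analysis of the coupled BGP-System}

It remains to solve $\sg=m(b)$. The upper bound in \eqref{e:key} makes the agents of highest rank produce. By the lower bound, this makes learning worthwhile for everybody, which keeps the strategy away from the degenerate one.

\begin{thm}\label{t:main}
Let \ref{a:alpha} hold, $0<\theta<1$, $r>\theta\al(1)$ and $\tilde k>0$. Then system \eqref{e:bgp} has a non-trivial solution $(\Phi,v,S,\ga)$ which satisfies \ref{a:pareto} with $k=\frac{\ga}{\theta}\tilde k$.

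Here $0<\ga<r$, the functions $\Phi$ and $v$ belong to $C^1([0,\infty))$, $\Phi'$ is a bounded probability density, and $v$ satisfies \eqref{e:vbounds}. The maximiser $S$ is continuous, positive and non-increasing, with $S(0)=1$ and $S(\infty)=0$, and it equals $1$ near $0$ if $\al'(1)>0$. The production $Y_0$ is positive and finite.
\end{thm}
\begin{proof}
For a strategy $\sg$ let $T\sg:=m(b)$, with $b$ given by \eqref{e:A}, \eqref{e:X}, \eqref{e:W} and \eqref{e:b}. These formulas do not see changes of $\sg$ on a null set. Define the non-increasing functions
\[
\osg(p):=m\Big(C\,\frac{1-p}{p^{1+\theta}}\Big),\qquad
\usg(p):=m\Big(c\int_p^1(1-\osg(q))\,dq\Big).
\]
Since $\osg(1-)=0$, the last integral is positive, and so $\usg>0$ on $(0,1)$. Since $c\le C$, we have $\usg\le\osg$. Hence
\[
M:=\{\sg\text{ non-increasing}:\ \usg\le\sg\le\osg\}\subset L^1(0,1)
\]
is a non-empty convex set of strategies.

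\subsubsection*{Self-mapping}
For $\sg\in M$ the function $T\sg$ is non-increasing by Lemma \ref{l:b}. The upper bound in \eqref{e:key} gives $T\sg\le\osg$. The lower bound and $\sg\le\osg$ give $T\sg\ge\usg$.

\subsubsection*{Compactness}
The set $M$ is compact in $L^1(0,1)$ by Helly's theorem and dominated convergence.

\subsubsection*{Continuity}
Let $\sg_n\to\sg$ in $M$. Arguing along subsequences, we may assume that $\sg_n\to\sg$ almost everywhere. We apply dominated convergence to \eqref{e:A}, \eqref{e:X}, \eqref{e:W} and \eqref{e:b} in turn. For fixed $p$, the integrands are bounded by $\al(1)$, by $1/q$, by $1/(1-q)$ and by the right-hand side of \eqref{e:dom}, respectively. We obtain first $A_n\to A$ and $\ga_n\to\ga>0$, then $X_n\to X$ and, by the identity in \eqref{e:Xbounds}, $X_n'\to X'$, then $W_n\to W$, and finally $b_n\to b$, all pointwise on $(0,1)$. Therefore $T\sg_n\to T\sg$ pointwise and in $L^1(0,1)$.

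\subsubsection*{Existence}
By Schauder's theorem, $T$ has a fixed point $\sg\in M$. After a change on a null set, $\sg=m(b)$ everywhere. Since $0<\ga\le\theta\al(1)<r$, Lemmas \ref{l:X} and \ref{l:v} give a solution of \eqref{e:bgp} with $k=1$. We have $S(\infty)=0$ because $\sg\le\osg$. For the same reason $Y_0=\int_0^1(1-\sg)X\,dp$ is positive, and it is finite because $X\le(1-p)^{-\theta}$. The scaling of Remark \ref{r:scaling} with $\lambda=(\ga\tilde k/\theta)^\theta$ preserves all these properties and gives $k=\frac\ga\theta\tilde k$.
\end{proof}

\begin{rem}
Other choices of $\lambda$ give every tail constant $k>0$, with the same growth rate. The hypothesis on $r$ was used only to ensure $\ga<r$. Since $\ga\le\theta\int_0^1\al(\osg)\,dp<\theta\al(1)$, the proof also covers $r=\theta\al(1)$.
\end{rem}

\section{Conclusion}\label{s:conclusion}

\noindent In this paper we have reduced the BGP system of Lucas and Moll to the equation $\sg=m(b)$ for one monotone function on the unit interval, where $b$ is obtained from $\sg$ by quadrature. This gives a self-contained proof of the existence theorem of Burger, Lorz and Wolfram. The proof also applies when $\al'(1)=0$, in which case every agent with positive knowledge produces. It does not show whether the BGP solution with given $\theta$ and $k$ is unique, or whether it attracts solutions of the time dependent problem.

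\end{document}
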